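\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\noindent
{\bf Matrix realizations of the interpolating Laguerre and Jacobi ensembles
by polynomial division}

\begin{quote}\small
Forrester and Rains constructed four families of random matrices whose
eigenvalue probability density functions (PDFs) interpolate between classical
Laguerre or Jacobi ensembles of different symmetry. Their proof combines the
eigenvalue PDFs of four unperturbed ensembles with the Dixon--Anderson density.
We give a single proof for all four families which needs none of these results
and introduces no eigenvector variables. Each model is written as a bordered
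antisymmetric matrix whose density depends only on the eigenvalues in question.
The image of Lebesgue measure under the eigenvalue map is then found by dividing
one characteristic polynomial by the next. The same step gives the random three
term recurrence of Forrester and Rains.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

For $k=1,2$ and $x_1>\cdots>x_j$ put
\begin{equation}\label{V}
\V_k(x)=\prod_{\substack{l<m\\ m-l\ {\rm even}}}(x_l-x_m)
\prod_{\substack{l<m\\ m-l\ {\rm odd}}}(x_l-x_m)^{k-1}.
\end{equation}
Thus $\V_2$ is the Vandermonde product of all the variables, and $\V_1$ is that
of the odd labelled variables times that of the even labelled ones. This paper
concerns the PDFs
\begin{align}
&\frac1C\,\V_k(x)\prod_{l=1}^n e^{-(1-A)x_{2l-1}/2}\,e^{-(1+A)x_{2l}/2},
&& x_1>\cdots>x_{2n}>0, \label{L}\\
&\frac1C\,\V_k(x)\prod_{l=1}^n x_{2l-1}^{(a-1+A)/2}\,x_{2l}^{(a-1-A)/2},
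&& 1>x_1>\cdots>x_{2n}>0. \label{J}
\end{align}
Here and below $C$ is a positive constant that may change from line to line.
The case $k=2$ of (\ref{L}) arose in the work of Baik and Rains on increasing
subsequences \cite{BR01}, and the correlations of all four PDFs were studied
in \cite{FR02}.

At $A=0$ these PDFs describe a Laguerre or Jacobi orthogonal ensemble ($k=2$), or
a superposition of two such ensembles ($k=1$). As $A\to-\infty$ the points merge
in pairs, leaving a symplectic or a unitary ensemble respectively. Forrester and
Rains \cite[Theorems 1--4]{FR05} realized (\ref{L}) by adding a random matrix of
rank one to a matrix with doubly degenerate spectrum. They realized (\ref{J}) by
projecting such a matrix onto a random hyperplane. These four results are
Theorems \ref{tL} and \ref{tJ} below.

The proof in \cite{FR05} has three ingredients. The first is the eigenvalue PDF
of each unperturbed matrix, which is quoted; for the Jacobi cases see
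\cite{Be97}, and \cite{Fo06} for methods of derivation. The second is the
description of the new eigenvalues as zeros of a rational function with
Dirichlet or gamma distributed residues. The third is the density of those zeros,
due to Dixon \cite{Di05} and Anderson \cite{An91}, together with its Laguerre
limit. The recent survey \cite{Fo24} takes the same route. The other standard
approach to PDFs of this type uses tridiagonal models \cite{DE02,DF10}. It needs
the Jacobian from the matrix entries to the eigenvalues and the first components
of the eigenvectors, which has been computed directly by way of moments and
determinant evaluations \cite{FR06,GBV20}.

Our aim is a proof which dispenses with all of this. The nonlinear changes of
variables that remain are polar coordinates, the extraction of the leading
coefficient of a polynomial, and the passage from zeros to coefficients. In
Section 2 we show that $\V_k(x)\,dx$ is the image of Lebesgue measure on a space
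of antisymmetric matrices. In Section 3 the Laguerre models are read off from
this. The Jacobi models follow in Section 4 from a telescoping product. Appendix
A, which is not needed for the theorems, applies the same argument to the random
recurrences of \cite[\S4.2]{FR05}.

Several of the devices are borrowed. Householder reduction of random matrices is
from \cite{Tr84,DE02}, and from \cite{DF10} in the antisymmetric case. The
bordered form of the Laguerre models is pointed out in \cite[\S5.1]{FR05}, and
bordered antisymmetric matrices are used for a related decimation problem in
\cite{BL15}. Integration over the coefficients of interlacing polynomials is
Anderson's idea \cite{An91}. The relation between interlacing and division is
classical \cite{We61}, as is Schur's evaluation of the resultant
\cite[\S6.71]{Sz75}. Step by step Jacobians in coefficient space are known for
the Szeg\H o recurrence \cite{Fa89,KK17}. Integrating over a matrix one row at a
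time goes back to Hua \cite{Hu63}, and the density of a block of a Haar unitary
matrix, which reappears in Section 4, is well known \cite{ZS00,Fo06}. What we
have not found in the literature is the use of division to pass directly from
the matrix entries to both interlacing spectra, and the resulting common proof
of the four theorems.

\section{Polynomial division and antisymmetric matrices}

\subsection{A change of variables}

Define monic polynomials by
\begin{equation}\label{rec}
p_0=1,\qquad p_1=z,\qquad p_{l+1}=z\,p_l-s_l\,p_{l-1}.
\end{equation}
According as $l$ is even or odd, $p_l(z)=q_l(z^2)$ or $p_l(z)=z\,q_l(z^2)$, where
$q_l$ is monic of degree $\lfloor l/2\rfloor$. Put
$$
d_l=\lceil l/2\rceil+(k-1)\lfloor l/2\rfloor ,
$$
so that $d_l=l$ for $k=2$ and $d_l=\lceil l/2\rceil$ for $k=1$.

\begin{lemma}\label{div}
For $s\in(0,\infty)^j$, the zeros $x_1,x_3,\dots$ of $q_{j+1}$ and the zeros
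$x_2,x_4,\dots$ of $q_j$ can be labelled so that $x_1>\cdots>x_j>0$. The map
$s\mapsto x$ is a bijection onto this region, and
\begin{equation}\label{key}
\prod_{l=1}^j s_l^{\,d_l-1}\,ds_l=\V_k(x)\,dx .
\end{equation}
\end{lemma}

\noindent
Proof. \quad Let $P,Q$ be real monic polynomials of degrees $j+1,j$, each with
the parity of its degree. Call $(P,Q)$ a {\it pair} if their zeros are real and
strictly interlace. Writing the zeros of $PQ$ as
$0,\pm\sqrt{x_1},\dots,\pm\sqrt{x_j}$ identifies the pairs with the points
$x_1>\cdots>x_j>0$, the odd labels belonging to $P$.

Suppose $Q$ has simple real zeros, and divide: $P=zQ-\tilde R$, where $\tilde R$
has degree at most $j-1$ and the parity of $j-1$. By counting sign changes,
$(P,Q)$ is a pair if and only if $PQ'<0$ at every zero of $Q$. Likewise
$\tilde R=sR$, with $s>0$ and $(Q,R)$ a pair, if and only if $\tilde RQ'>0$ at
every zero of $Q$. These conditions coincide, because $P=-\tilde R$ at those
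zeros. So division is a bijection $(P,Q)\leftrightarrow(s,(Q,R))$, and repeating
it down to the pair $(z,1)$ gives the stated bijection.

Let $dP$ be Lebesgue measure on the non-leading coefficients of $P$ allowed by
parity. For fixed $Q$ these are, up to sign and translation, the
$\lceil j/2\rceil$ coefficients of $sR$. As $R$ is monic,
$$
dP\,dQ=s^{\lceil j/2\rceil-1}\,ds\,dQ\,dR .
$$
The Jacobian from the zeros of a monic polynomial to its coefficients is the
Vandermonde product, so $dP\,dQ=\V_1(x)\,dx$. Iterating, we obtain (\ref{key})
for $k=1$.

Finally $\V_2=\V_1\rho_j$, where $\rho_j$ is the product of all distances between
a zero of $q_{j+1}$ and a zero of $q_j$. At each of the $\lfloor j/2\rfloor$
zeros of $q_j$ we have $q_{j+1}=-s_jq_{j-1}$. Hence
$\rho_j=s_j^{\lfloor j/2\rfloor}\rho_{j-1}$, which gives (\ref{key}) for $k=2$.
\hfill$\square$

\subsection{The image of Lebesgue measure}

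For $k=2$ let $\A_j$ be the space of complex antisymmetric $j\times j$ matrices.
For $k=1$ let it be the subspace in which the $(l,m)$ entry vanishes whenever
$l-m$ is even. Write $W_{j+1}\in\A_{j+1}$ as
$$
W_{j+1}=\begin{bmatrix}W_j&v_j\\-v_j^T&0\end{bmatrix},
\qquad\text{and put}\qquad H_j=W_jW_j^\dagger+v_jv_j^\dagger .
$$
The column $v_j$ ranges over a space $E_j$ of complex dimension $d_j$. It is
$\C^j$ for $k=2$, and the span of $e_j,e_{j-2},\dots$ for $k=1$.

\begin{prop}\label{flat}
Let $x_1\ge\cdots\ge x_j$ be the eigenvalues of $H_j$.
\begin{itemize}
\item[\rm(a)] The eigenvalues of $W_{j+1}W_{j+1}^\dagger$ are
$x_1,x_1,x_3,x_3,\dots$, and those of $W_jW_j^\dagger$ are
$x_2,x_2,x_4,x_4,\dots$, with a further zero when the matrix has odd size.
\item[\rm(b)] The image of Lebesgue measure on $\A_{j+1}$ under
$W_{j+1}\mapsto x$ is $C\,\V_k(x)\,dx$ on $x_1>\cdots>x_j>0$.
\end{itemize}
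\end{prop}

\noindent
Proof. \quad Put $s_j=|v_j|^2$. Choose a unitary $U$, depending only on $v_j$ and
acting only on $E_j$, with $Uv_j=\sqrt{s_j}\,e_j$. Replace $(W_j,v_j)$ by
$(UW_jU^T,\sqrt{s_j}\,e_j)$. This changes none of the three spectra, and for
fixed $v_j$ it preserves Lebesgue measure on $\A_j$. Repeat with the last column
of the new $W_j$, and so on; the later unitaries fix $e_j$. We arrive at a real
antisymmetric tridiagonal matrix $B_{j+1}$ with superdiagonal
$\sqrt{s_1},\dots,\sqrt{s_j}$. By polar coordinates in each $E_l$, Lebesgue
measure is carried to $C\prod_l s_l^{d_l-1}ds_l$.

The leading $l\times l$ blocks $B_l$ satisfy $\det(z\pm\ii B_l)=p_l(z)$, by
(\ref{rec}) and expansion along the last row. Therefore
$$
\det(z^2-B_lB_l^T)=\det(z-\ii B_l)\det(z+\ii B_l)=p_l^2 .
$$
Also $2z(z^2-B_jB_j^T)^{-1}=(z-\ii B_j)^{-1}+(z+\ii B_j)^{-1}$, so by Cramer's
rule the $(j,j)$ entry of $(z^2-B_jB_j^T)^{-1}$ is $p_{j-1}/(zp_j)$. Since $H_j$
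has become $B_jB_j^T+s_je_je_j^T$,
$$
\det(z^2-H_j)=p_j^2\Big(1-\frac{s_j\,p_{j-1}}{z\,p_j}\Big)
=\frac{p_j\,p_{j+1}}{z}=q_j(z^2)\,q_{j+1}(z^2).
$$
So when all $s_l>0$, the $x_l$ are those of Lemma \ref{div}. This gives (b). It
also gives (a) almost everywhere, and hence everywhere by continuity.
\hfill$\square$

\medskip
The models with $k=1$ are stated in terms of real matrices. Identify $\C^n$ with
$\R^{2n}$, and let a hat denote the real form of a complex vector or matrix. For
$k=1$ a matrix $W_j$ is determined by its block $Y$ of even rows and odd columns.
The matrix $W_jW_j^\dagger$ acts as $YY^\dagger$ on the even coordinates and as
$Y^T\bar Y$ on the odd ones. If $j=2n$, then $Y$ is square and $v=v_{2n}$ lies in
the even coordinates, so that
\begin{equation}\label{real}
H_{2n}\ \text{ has the same eigenvalues as }\ \hat Y\hat Y^T+\hat v\hat v^T
\qquad(k=1).
\end{equation}
Indeed, for large real $\lambda$ both characteristic polynomials equal
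$$
\det(\lambda-YY^\dagger)^2\,\big(1-v^\dagger(\lambda-YY^\dagger)^{-1}v\big).
$$

\section{The Laguerre models}

In this section all independent real components are centred Gaussians of variance
$1/2$, and $b>0$. For $k=2$ let $X$ be a $2n\times2n$ complex antisymmetric
Gaussian matrix and $\vec x\in\C^{2n}$ a Gaussian vector. For $k=1$ let $X$ be an
$n\times n$ complex Gaussian matrix and $\vec x\in\R^{2n}$ a Gaussian vector.

\begin{thm}[{\cite[Theorems 3 and 4]{FR05}}]\label{tL}
The eigenvalues of
$$
M=X^\dagger X+b\,\vec x\,\vec x^{\,\dagger}\quad(k=2),\qquad
M=\hat X^T\hat X+b\,\vec x\,\vec x^{\,T}\quad(k=1)
$$
have the PDF {\rm(\ref{L})} with $A=1-2/b$.
\end{thm}

\noindent
Proof. \quad Take $W_{2n}=X^\dagger$ if $k=2$ and $Y=X^\dagger$ if $k=1$, and let
$v_{2n}=\sqrt b\,\vec x$. Then $M$ and $H_{2n}$ have the same eigenvalues, by
(\ref{real}) when $k=1$. The density of $W_{2n+1}$ is
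$$
C\exp\Big(-\tfrac12\Tr W_{2n}W_{2n}^\dagger-\frac{|v_{2n}|^2}{b}\Big)
=C\exp\Big(-\sum_{l=1}^n x_{2l}-\frac1b\sum_{l=1}^n(x_{2l-1}-x_{2l})\Big),
$$
where we used Proposition \ref{flat}(a) and
$|v_{2n}|^2=\Tr H_{2n}-\Tr W_{2n}W_{2n}^\dagger$. Proposition \ref{flat}(b) now
gives (\ref{L}). \hfill$\square$

\medskip
By Proposition \ref{flat}(a) the even labelled eigenvalues of $M$ are those of
$X^\dagger X$. Their law is thus independent of $b$, which is the matrix
explanation of the decimation identities given in \cite{FR05}.

\section{The Jacobi models}

\subsection{Adding one column}

For $W_j\in\A_j$ of operator norm $\|W_j\|<1$, put
$$
D_j=\det(1-W_jW_j^\dagger)^{1/2},\qquad T_j=(1-W_jW_j^\dagger)\big|_{E_j}.
$$
Then $\det T_j=D_j^k$; for $k=1$ this is because
$\det(1-YY^\dagger)=\det(1-Y^T\bar Y)$. By Proposition \ref{flat}(a), when
$\|W_{j+1}\|^2=x_1<1$ we have
\begin{equation}\label{D}
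D_j=\prod_{l\ {\rm even}}(1-x_l),\qquad
D_{j+1}=\prod_{l\ {\rm odd}}(1-x_l).
\end{equation}

\begin{lemma}\label{col}
Fix $W_j$ with $\|W_j\|<1$, and let $2\nu$ be a positive integer. Let $\xi$ be
the $E_j$ component of a uniformly distributed unit vector in
$E_j\oplus\R^{2\nu}$. Then $v_j=T_j^{1/2}\xi$ has density
$$
C\,D_{j+1}^{\,\nu-1}\big/D_j^{\,\nu-1+k}\qquad\text{on}\quad\|W_{j+1}\|<1,
$$
where $C$ does not depend on $W_j$.
\end{lemma}

\noindent
Proof. \quad The vector $\xi$ has density $C(1-|\xi|^2)^{\nu-1}$ on the unit
ball, and the real Jacobian of $\xi\mapsto v_j$ is $\det T_j=D_j^k$. The
condition $|\xi|<1$ is equivalent to $1-H_j>0$, that is, to $x_1<1$. When it
holds, (\ref{D}) gives
$$
1-|\xi|^2=1-v_j^\dagger T_j^{-1}v_j
=\frac{\det(1-H_j)}{\det(1-W_jW_j^\dagger)}=\frac{D_{j+1}}{D_j}.
\eqno\square
$$

\subsection{Projections of transmission matrices}

Let $n^*\ge n$, $N=n+n^*$ and $n_0\ge1$. For $k=1$ let $S$ be Haar distributed in
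$U(N)$. For $k=2$ let $S$ belong to the circular symplectic ensemble, that is,
$$
S=UZU^TZ^{-1},\qquad Z=1_N\otimes\begin{bmatrix}0&1\\-1&0\end{bmatrix},
$$
with $U$ Haar distributed in $U(2N)$; we regard $S$ as an $N\times N$ array of
$2\times2$ entries. In both cases write the first $n$ rows of $S$ as $[\,r\ \ t\,]$,
with $r$ of size $n\times n$ and $t$ of size $n\times n^*$. (The last $n$ rows are
used in \cite{FR05}, which is equivalent by permutation invariance.)

Form $\tilde t$ by appending $n_0$ zero rows to the complex $2n\times2n^*$ matrix
$t$ if $k=2$, and to the real $2n\times 2n^*$ matrix $\hat t$ if $k=1$. Let
$\vec x$ be an independent uniformly distributed unit vector, in $\C^{2n+n_0}$ if
$k=2$ and in $\R^{2n+n_0}$ if $k=1$.

\begin{thm}[{\cite[Theorems 1 and 2]{FR05}}]\label{tJ}
The non-zero eigenvalues of
$$
M=\Pi\,\tilde t\,\tilde t^{\,\dagger}\,\Pi,\qquad
\Pi=1-\vec x\,\vec x^{\,\dagger},
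$$
have the PDF {\rm(\ref{J})} with $a=k(n^*-n)$ and $A=a-kn_0+1$.
\end{thm}

\noindent
(In the arXiv version of \cite{FR05} the statements of these two theorems point
to the wrong displayed formulas. The PDFs above are the ones reached in the
proofs there.)

\medskip\noindent
Proof. \quad Define a unitary matrix $\Sigma\in\A_{2N}$ by $\Sigma=SZ=UZU^T$ if
$k=2$, and by taking its block $Y$ to be $S$ if $k=1$. The law of $\Sigma$ is
invariant under $\Sigma\mapsto U_0\Sigma U_0^T$ for every unitary $U_0$, where for
$k=1$ we require $U_0$ not to mix odd and even coordinates. For $j\le2n$ let
$W_j$ be the leading $j\times j$ block of $\Sigma$. Then
$T_{2n}=1-rr^\dagger=tt^\dagger$.

We find the law of $W_{2n}$ one column at a time. Let $j<2n$, and suppose
inductively that $\|W_j\|<1$ almost surely, as is true for $W_1=0$. Let $F$ be
the span of $e_{j+1},e_{j+2},\dots,e_{2N}$ if $k=2$, and of
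$e_{j+1},e_{j+3},\dots$ if $k=1$. In both cases $\dim F-d_j=k(N-j)>0$. The block
$K\colon F\to E_j$ of $\Sigma$ has first column $v_j$, and $KK^\dagger=T_j$
because $\Sigma$ is unitary.

A matrix $U_0$ acting only on $F$ leaves $W_j$ unchanged and multiplies $K$ on
the right by an arbitrary unitary matrix. Hence $(W_j,v_j)$ has the law of
$(W_j,K\eta)$, where $\eta$ is an independent uniform unit vector in $F$. Since
$T_j^{-1/2}K$ has orthonormal rows, the law of $v_j$ given $W_j$ is that of Lemma
\ref{col} with $\nu=k(N-j)$. In particular $\|W_{j+1}\|<1$ almost surely. As
$D_1=1$ and $\|W_j\|\le\|W_{j+1}\|$, the density of $W_{2n}$ is
\begin{equation}\label{tel}
C\prod_{j=1}^{2n-1}\frac{D_{j+1}^{\,k(N-j)-1}}{D_j^{\,k(N-j+1)-1}}
=C\,D_{2n}^{\,a+k-1}\qquad\text{on}\quad\|W_{2n}\|<1 .
\end{equation}

The projection supplies one more column. Let $\xi\in E_{2n}$ consist of the first
$2n$ coordinates of $\vec x$, and put $v_{2n}=T_{2n}^{1/2}\xi$. With
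$G=(\tilde t\,\tilde t^{\,\dagger})^{1/2}$, the matrix $M=(\Pi G)(\Pi G)^\dagger$
has the same eigenvalues as
$$
G\Pi G=(T_{2n}-v_{2n}v_{2n}^\dagger)\oplus0 ,
$$
where for $k=1$ we read $T_{2n}$ and $v_{2n}$ in real form. So the non-zero
eigenvalues of $M$ are the eigenvalues $1-x_l$ of $1-H_{2n}$, by (\ref{real})
when $k=1$. Lemma \ref{col} applies to $v_{2n}$ with $\nu=kn_0/2$. Together with
(\ref{tel}) it shows that $W_{2n+1}$ has density
$$
C\,D_{2n}^{\,a-\nu}\,D_{2n+1}^{\,\nu-1}\qquad\text{on}\quad x_1<1 .
$$
By (\ref{D}) and Proposition \ref{flat}(b), the PDF of $x$ is therefore
$$
C\,\V_k(x)\prod_{l=1}^n(1-x_{2l})^{a-\nu}(1-x_{2l-1})^{\nu-1},
\qquad 1>x_1>\cdots>x_{2n}>0 .
$$
The substitution $x_l\mapsto1-x_{2n+1-l}$ preserves $\V_k$ and exchanges odd and
even labels. It gives (\ref{J}) with $A=a-2\nu+1$. \hfill$\square$

\section*{Appendix A}
\subsection*{The random three term recurrence}
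\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Now let $k>0$ be real and let $\alpha_l,\beta_l>-1$. Following
\cite[\S4.2]{FR05}, set $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{ttr}
P_l=\big(w_0z+w_2(z-1)\big)P_{l-1}+w_1z(z-1)P_{l-2}.
\end{equation}
Here $(w_0,w_1,w_2)$ is drawn independently for each $l$ from the Dirichlet
distribution with parameters $(\beta_l+1,(l-1)k,\alpha_l+1)$, with $w_1=0$ when
$l=1$. For monic polynomials, let $\rho(P,Q)$ be the absolute value of the
resultant, and let $dP$ be Lebesgue measure on all the non-leading coefficients.

\begin{prop}\label{pr}
Suppose $\alpha_{l-1}=\alpha_l+k$ and $\beta_{l-1}=\beta_l+k$ for $2\le l<n$. For
$n\ge2$ put $\alpha'=\alpha_{n-1}-\alpha_n-k$ and $\beta'=\beta_{n-1}-\beta_n-k$.
Then $(P,Q)=(P_n,P_{n-1})$ has the law
\begin{equation}\label{Jo}
C\,|P(0)|^{\alpha_n}|P(1)|^{\beta_n}|Q(0)|^{\alpha'}|Q(1)|^{\beta'}
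\rho(P,Q)^{k-1}\,dP\,dQ
\end{equation}
on the set where the zeros $x_l$ of $P$ and $y_l$ of $Q$ satisfy
$1>x_1>y_1>\cdots>y_{n-1}>x_n>0$.
\end{prop}

\noindent
Proof. \quad For $n=1$ we have $P=z-w_2$ and $Q=1$, and the claim is immediate.
For $n\ge2$ put $R=P_{n-2}$. Then (\ref{ttr}) reads
$$
\frac{P}{z(z-1)Q}=\frac{w_2}{z}+\frac{w_0}{z-1}+w_1\frac RQ .
$$
Fix $Q$ with simple zeros in $(0,1)$. The zeros of $P$ interlace as stated exactly
when all residues are positive, that is, when $w_0,w_1,w_2>0$ and the zeros of
$R$ interlace those of $Q$. So $(w,R)\mapsto P$ is a bijection between these two
sets.

As affine coordinates for $P$ take $P(0)=-w_2Q(0)$, $P(1)=w_0Q(1)$, and the $n-2$
non-leading coefficients of the quotient of $P$ by $z(z-1)$. That quotient is
$w_1R$ plus terms free of $R$, so
$$
dP=C\,|Q(0)Q(1)|\,w_1^{n-2}\,dw_0\,dw_2\,dR .
$$
Evaluating $P$ at the zeros of $Q$ gives
$\rho(P,Q)=|Q(0)Q(1)|\,w_1^{n-1}\rho(Q,R)$. By induction $(w,Q,R)$ has the law
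$$
C\,w_0^{\beta_n}w_1^{(n-1)k-1}w_2^{\alpha_n}\,
|Q(0)|^{\alpha_{n-1}}|Q(1)|^{\beta_{n-1}}\rho(Q,R)^{k-1}\,dw_0\,dw_2\,dQ\,dR ,
$$
and substitution gives (\ref{Jo}). \hfill$\square$

\medskip
With $\Delta$ the Vandermonde product, $dP\,dQ=\Delta(x)\Delta(y)\,dx\,dy$. Thus
(\ref{Jo}) is the PDF called $J_{\rm o}^{(n,n-1)}$ in \cite{FR05}. When
$\alpha'=\beta'=0$ its marginal in $x$ is the Jacobi ensemble with Dyson index
$2k$. For this last deduction one uses, as in \cite{FR05}, Anderson's evaluation
\cite{An91}
$$
\int_{x_1>y_1>\cdots>y_{n-1}>x_n}\Delta(y)\prod_{l,m}|x_l-y_m|^{k-1}\,dy
=\frac{\Gamma(k)^n}{\Gamma(nk)}\,\Delta(x)^{2k-1}.
$$

The PDF $J_{\rm e}^{(n,n)}$ of \cite{FR05} comes from one further step. Take
$(Q,R)=(P_n,P_{n-1})$ with $\alpha'=\beta'=0$. Put $P=(1-w)Q+wzR$, where $w$ is an
independent beta variable with parameters $(nk,\gamma+1)$. In the same way as
above,
$$
P(0)=(1-w)Q(0),\qquad dP=|Q(0)|\,w^{n-1}dw\,dR,\qquad
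\rho(P,Q)=|Q(0)|\,w^n\rho(Q,R).
$$
Hence $(P,Q)$ has the law
$$
C\,|P(0)|^{\gamma}\,|Q(0)|^{\alpha_n-\gamma-k}\,|Q(1)|^{\beta_n}
\rho(P,Q)^{k-1}\,dP\,dQ
$$
on $1>y_1>x_1>\cdots>y_n>x_n>0$.

\begin{thebibliography}{99}
\small

\bibitem{An91} G.~W. Anderson, A short proof of Selberg's generalized beta
formula, Forum Math. 3 (1991), 415--417.

\bibitem{BR01} J.~Baik and E.~M. Rains, Algebraic aspects of increasing
subsequences, Duke Math. J. 109 (2001), 1--65.

\bibitem{Be97} C.~W.~J. Beenakker, Random-matrix theory of quantum transport,
Rev. Mod. Phys. 69 (1997), 731--808.

\bibitem{BL15} F.~Bornemann and M.~La Croix, The singular values of the GOE,
arXiv:1502.05946.

\bibitem{Di05} A.~L. Dixon, Generalization of Legendre's formula
$KE'-(K-E)K'=\frac12\pi$, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem{DE02} I.~Dumitriu and A.~Edelman, Matrix models for beta ensembles,
J. Math. Phys. 43 (2002), 5830--5847.

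\bibitem{DF10} I.~Dumitriu and P.~J. Forrester, Tridiagonal realization of the
anti-symmetric Gaussian $\beta$-ensemble, arXiv:0904.2216.

\bibitem{Fa89} A.~T. Fam, The volume of the coefficient space stability domain of
monic polynomials, Proc. IEEE Int. Symp. Circuits and Systems (1989), 1780--1783.

\bibitem{Fo06} P.~J. Forrester, Quantum conductance problems and the Jacobi
ensemble, arXiv:math-ph/0601024.

\bibitem{Fo24} P.~J. Forrester, Ensemble inter-relations in random matrix theory,
arXiv:2409.00964.

\bibitem{FR02} P.~J. Forrester and E.~M. Rains, Correlations for superpositions
and decimations of Laguerre and Jacobi orthogonal matrix ensembles with a
parameter, arXiv:math-ph/0211041.

\bibitem{FR05} P.~J. Forrester and E.~M. Rains, Interpretations of some parameter
dependent generalizations of classical matrix ensembles, Probab. Theory Related
Fields 131 (2005), 1--61; arXiv:math-ph/0211042.

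\bibitem{FR06} P.~J. Forrester and E.~M. Rains, Jacobians and rank 1
perturbations relating to unitary Hessenberg matrices, arXiv:math/0505552.

\bibitem{GBV20} G.~Gautier, R.~Bardenet and M.~Valko, Fast sampling from
$\beta$-ensembles, arXiv:2003.02344.

\bibitem{Hu63} L.~K. Hua, Harmonic Analysis of Functions of Several Complex
Variables in the Classical Domains, Amer. Math. Soc., 1963.

\bibitem{KK17} R.~Killip and R.~Kozhan, Matrix models and eigenvalue statistics
for truncations of classical ensembles of random unitary matrices, Comm. Math.
Phys. 349 (2017), 991--1027.

\bibitem{Sz75} G.~Szeg\H o, Orthogonal Polynomials, 4th ed., Amer. Math. Soc.,
1975.

\bibitem{Tr84} H.~F. Trotter, Eigenvalue distributions of large Hermitian
matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H o,
Adv. Math. 54 (1984), 67--82.

\bibitem{We61} B.~Wendroff, On orthogonal polynomials, Proc. Amer. Math. Soc. 12
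(1961), 554--555.

\bibitem{ZS00} K.~\.Zyczkowski and H.-J. Sommers, Truncations of random unitary
matrices, J. Phys. A 33 (2000), 2045--2057.

\end{thebibliography}

\end{document}
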